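\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,float}
\usepackage{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\mcr}{\mathsf{MCR}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Hel}{\mathsf{H}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\Ldeb}{\bm{L}^{\mathrm{debias}}}
\newcommand{\Lrcm}{\bm{L}^{\mathrm{rcm}}}

\title{The Projected Power Method Revisited:\\ An Elementary Proof of Exact Joint Alignment}
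\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many estimation tasks ask for discrete labels when only noisy comparisons between them are available. For joint alignment, the recovery of $n$ elements of $\Z_m$ from noisy differences sampled at rate $p$, Chen and Cand\`es showed that a spectrally initialized projected power method succeeds down to the information-theoretic threshold. This paper gives a short, self-contained proof of their main theorem, with the sharp constant and the full range of sampling rates. The only probabilistic tool is Markov's inequality. The earlier proof rests on an order-optimal bound for the norm of a sparse random block matrix. We observe that any bound of the form $o(\sqrt{np\log n})$ is enough, and we obtain one from a crude count of closed walks. A single rounding inequality then handles both stages of the algorithm. The original statement needs two corrections, one to the initial scaling factor and one for the input matrix that is not debiased. We give a counterexample for each and prove the corrected theorem.
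\end{abstract}

\section{Introduction}

\subsection{Nonconvex methods for discrete recovery}

Maximum likelihood estimation of a discrete signal is a search over exponentially many candidates. For random data the search can often be replaced by two cheap stages: a spectral method supplies a rough estimate, and a local update removes the remaining errors. Power iterations interleaved with a projection have been studied in this spirit for phase synchronization \cite{Bou}, joint alignment \cite{CC}, community detection \cite{WLZS}, subgroups of the orthogonal group \cite{LYS}, and permutations \cite{HL}. A general framework appears in \cite{GZ}.

When observations are sparse, such analyses typically lean on a sharp estimate for the norm of a random matrix, of the kind proved in \cite{FO,LR,BvH}. Chen and Cand\`es \cite{CC} derive theirs by combining Gaussian symmetrization, the moment comparison of Bandeira and van Handel \cite{BvH}, and Talagrand's inequality \cite{Tal}. The recent work \cite{HL} imports that estimate together with one from \cite{LR}. We show that the sharp threshold for joint alignment can be reached without any of these results.

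\subsection{A joint alignment problem}

Let $x_1,\dots,x_n$ be unknown elements of $\Z_m$, where $m\ge2$. For each pair $(i,j)$ in a symmetric set $\Omega$ we observe
\begin{equation}\label{eq:model}
 y_{i,j}=x_i-x_j+\eta_{i,j}\pmod m ,
\end{equation}
where $\eta_{i,j}=-\eta_{j,i}$ is noise with law $P_0$. The task is to find all the $x_i$, up to a common shift.

The main result of \cite{CC} is its Theorem~3.\footnote{All references to \cite{CC}, including the two corrections, concern the arXiv version dated ``Revised November 2016''.} It says that the projected power method solves this problem once a certain Kullback--Leibler divergence exceeds $4.01\log n/(np)$, where $p$ is the sampling rate. A matching converse there shows that the constant $4$ is optimal. Larsen, Mitzenmacher and Tsourakakis \cite{LMT} gave a simpler analysis for uniformly corrupted data, but it concerns a different algorithm and is optimal only up to constants. We know of no later proof of the theorem itself.

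\subsection{Our contributions}

We reprove this theorem using only Markov's inequality and the singular value decomposition. There are three simplifications.
\begin{enumerate}
\item \emph{A weak norm bound suffices.} At the threshold, the matrix Bernstein inequality \cite{Tro} bounds the noise by a constant multiple of the signal, so any improvement by an unbounded factor will do. We get one from a moment of order $\log n/\log\log n$, at which the crudest count of walks is adequate (Lemma~\ref{lem:norm}). This is the main new step.
\item \emph{One identity controls the likelihood ratios.} It bounds the entries of the data matrix and also yields the constant $4$ (Lemma~\ref{lem:LR}). No external comparison of divergences is needed.
\item \emph{One rounding inequality serves both stages} (Fact~\ref{fact:round}). There is no split into large-error and small-error regimes, and no need to control vertex degrees.
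\end{enumerate}
Several ideas are borrowed. The two-stage plan, the separation measure, the Chernoff bound with exponent $1/2$, and the averaging over columns in the initialization come from \cite{CC}. The $\ell_2$ form of the rounding inequality, and its use for contraction, follow Wang, Liu, Zhou and So \cite[Lemma~3]{WLZS}. The sources of the walk count are given in Section~\ref{sec:block}.

As printed, \cite[Theorem~3]{CC} is false in two respects, so what we prove is a corrected statement. Section~\ref{sec:corr} describes both changes and shows why they are needed.

\section{Algorithm: projected power method}

This section recalls the method of \cite{CC}.

\subsection{Matrix representation}

A label $\alpha\in\Z_m$ is encoded by the basis vector $\bm e_\alpha\in\R^m$, and the truth by the vector $\bm x\in\R^{nm}$ with blocks $\bm e_{x_i}$. Let $\bm A$ be the adjacency matrix of $\Omega$, with zero diagonal. An even function $g:\Z_m\to\R$ defines a symmetric input matrix $\bm G$ with $m\times m$ blocks
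\begin{equation}\label{eq:G}
 (\bm G_{i,j})_{\alpha,\beta}=A_{i,j}\,g(y_{i,j}-\alpha+\beta).
\end{equation}
Write $\bar\ell:=\frac1m\sum_y\log P_0(y)$. The three matrices of interest are
\[
 \Lrcm:\ g(y)=\mathbb I\{y=0\},\qquad
 \bm L:\ g=\log P_0,\qquad
 \Ldeb:\ g=\log P_0-\bar\ell .
\]
With $\bm J_r$ denoting the $r\times r$ all-ones matrix, the last two are related by
\begin{equation}\label{eq:bias}
 \bm L=\Ldeb+\bar\ell\,\bm A\otimes\bm J_m .
\end{equation}

\subsection{Algorithm}

Let $\Delta\subset\R^m$ be the standard simplex. Let $\Proj$ denote Euclidean projection onto $\Delta$, applied block by block to vectors in $\R^{nm}$. For $\mu=\infty$, the vector $\Proj(\mu\bm w)$ is obtained by rounding each block of $\bm w$ to a largest coordinate, with ties broken arbitrarily.

\begin{algorithm}[H]
\caption{Projected power method \cite{CC}.}\label{alg:PP}
\textbf{Input}: a matrix $\bm G$ and scaling factors $\mu_t\in(0,\infty]$, $t\ge0$.\\[2pt]
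\textbf{Initialize}: let $\hat{\bm G}$ be a best rank-$m$ approximation of $\bm G$ in Frobenius norm. Draw a column $\hat{\bm z}$ of $\hat{\bm G}$ uniformly at random and set $\bm z^{(0)}=\Proj(\mu_0\hat{\bm z})$.\\[2pt]
\textbf{Loop}: for $t=0,\dots,T-1$, set $\bm z^{(t+1)}=\Proj(\mu_t\bm G\bm z^{(t)})$.\\[2pt]
\textbf{Output}: the position of the largest entry in each block of $\bm z^{(T)}$.
\end{algorithm}

\section{Statistical models and main results}

Each pair $i>j$ belongs to $\Omega$ independently with probability $p$. The variables $\eta_{i,j}$, $i>j$, are i.i.d.\ and independent of $\Omega$. As in \cite{CC}, their law is symmetric: $P_0(y)=P_0(-y)$. Both $p$ and $P_0$ may vary with $n$, while $m$ stays fixed. ``With high probability'' means with probability tending to one as $n\to\infty$.

The misclassification rate $\mcr(\bm z,\bm x)$ is the fraction of blocks in which $\bm z$ differs from $\bm x$, minimized over the $m$ common shifts of the labels. The scaling factors will satisfy
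\begin{equation}\label{eq:mu}
 \mu_0\ge\frac{c_2\,n}{\sigma_2(\bm G)}\qquad\text{and}\qquad \mu_t\ge\frac{c_2}{\sigma_2(\bm G)}\quad(t\ge1),
\end{equation}
where $\sigma_j$ denotes the $j$th largest singular value.

\subsection{Random corruption model}

In the simplest model, an observation is exact with probability $\pi_0$ and uniformly random otherwise. That is, $P_0(y)=\pi_0\mathbb I\{y=0\}+(1-\pi_0)/m$. The following corresponds to \cite[Theorem~1]{CC}.

\begin{theorem}\label{thm:rcm}
Consider the random corruption model with $\bm G=\Lrcm$. Suppose that $p\ge c_1\log n/n$ and that \eqref{eq:mu} holds, where $c_1,c_2$ are sufficiently large constants depending on $m$. If
\[
 \pi_0\ge2\sqrt{\frac{1.01\log n}{mnp}},
\]
then for any fixed $0<\nu,\rho<1$, with high probability the iterates of Algorithm~\ref{alg:PP} satisfy
\begin{equation}\label{eq:conclusion}
 \mcr(\bm z^{(t)},\bm x)\le\nu\rho^t\qquad\text{for all }t\ge0 .
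\end{equation}
\end{theorem}

\subsection{More general noise models}

For general noise, put $P_l(y):=P_0(y-l)$ and
\[
 \KL_l:=\sum_yP_0(y)\log\frac{P_0(y)}{P_l(y)},\qquad
 \KL_{\min}:=\min_{l\ne0}\KL_l,\qquad \KL_{\max}:=\max_{l\neq0}\KL_l .
\]
We work under the two assumptions of \cite{CC}.

\begin{assumption}\label{as:1}
There is a constant $a>0$ such that $\min_yP_0(y)\ge a$.
\end{assumption}

\begin{assumption}\label{as:2}
There is a constant $\kappa\ge1$ such that $\KL_{\max}\le\kappa\,\KL_{\min}$.
\end{assumption}

The main theorem reads as follows.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:1}--\ref{as:2} hold. Suppose that $p\ge c_1\log n/n$ and that \eqref{eq:mu} holds, where $c_1,c_2$ are sufficiently large constants depending on $m,a,\kappa$. Let the input be either
\begin{enumerate}
\item[(i)] $\bm G=\Ldeb$, or
\item[(ii)] $\bm G=\bm L$, where $\sigma_2(\bm A)=o(np\,\KL_{\min})$ with high probability.
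\end{enumerate}
If\footnote{The proof works for any constant larger than $4$ in place of $4.01$, with $c_1,c_2$ depending on that constant.}
\begin{equation}\label{eq:threshold}
 \KL_{\min}\ge\frac{4.01\log n}{np},
\end{equation}
then for any fixed $0<\nu,\rho<1$, the bound \eqref{eq:conclusion} holds with high probability.
\end{theorem}

Since $\mcr$ is a multiple of $1/n$, the output is exact after $O(\log n)$ iterations.

\begin{remark}
The condition in (ii) is automatic when $p=1$, since then $\sigma_2(\bm A)=1$. It is also automatic when $\KL_{\min}$ is at least of order $\sqrt{\log n/(np)}$, because Lemma~\ref{lem:norm} gives $\sigma_2(\bm A)\le\|\bm A-p\bm J_n\|=o(\sqrt{np\log n})$. This covers $np=O(\log n)$, and every $P_0$ that does not vary with $n$.
\end{remark}

\begin{remark}\label{rem:raw}
Adding a multiple of the all-ones vector to a block does not change its projection onto $\Delta$. By \eqref{eq:bias}, the loop is therefore the same for $\bm L$ and for $\Ldeb$. So (i) also covers iterations with $\bm L$, with no condition on $\bm A$, provided that $\hat{\bm z}$ and $\sigma_2$ are computed from $\Ldeb$.
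\end{remark}

\subsection{Two corrections}\label{sec:corr}

The statements in \cite{CC} have no factor $n$ in the condition on $\mu_0$, and they allow $\bm G=\bm L$ with no condition on $\bm A$. The next result shows that neither addition can be removed. It is not used in the proofs of the theorems.

\begin{prop}\label{prop:counter}
(a) Let $m$ be odd, let $\bm G$ be any matrix of the form \eqref{eq:G}, and let $\mu_0$ be finite. Averaging over the random column,
\[
 \E\big[1-\mcr(\bm z^{(0)},\bm x)\big]\le2\big(\mu_0\sigma_2(\bm G)/n\big)^2 .
\]
Hence $\mcr(\bm z^{(0)},\bm x)\to1$ in probability whenever $\mu_0\sigma_2(\bm G)=o(n)$.

(b) Let $p=1/2$ and $\bm G=\bm L$, and take random corruption noise with $\KL_{\min}=10\log n/n$. Then Assumptions~\ref{as:1}--\ref{as:2} and \eqref{eq:threshold} hold for large $n$. Yet with high probability, $\mcr(\bm z^{(t)},\bm x)=1$ for all $t$ and all finite scaling factors.
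\end{prop}

\begin{proof}
See Appendix~\ref{app:counter}.
\end{proof}

The first point is a slip of normalization: the argument in \cite[Section~7]{CC} itself needs $\mu_0$ of order $1/(p\,\KL_{\min})$. The second comes from \cite[Lemma~5]{CC}, which equates $\bm L-\E\bm L$ with $\Ldeb-\E\Ldeb$. These differ by $\bar\ell(\bm A-\E\bm A)\otimes\bm J_m$, and this term can swamp the signal. Appendix~\ref{app:counter} shows that the failure in (b) occurs whenever $\sigma_m(\bm A)$ exceeds a constant multiple of $np\,\KL_{\min}$.

\section{Preliminaries and notation}

Set $d:=np$. We write $\|\cdot\|$ for the Euclidean and spectral norms. The one result we quote is the Eckart--Young--Mirsky theorem \cite[Section~7.4]{HJ}. It says that the best rank-$r$ approximations $\hat{\bm X}$ of $\bm X$ in Frobenius norm are its truncated singular value decompositions, and that
\begin{equation}\label{eq:EY}
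 \|\bm X-\hat{\bm X}\|=\sigma_{r+1}(\bm X)=\min_{\operatorname{rank}\bm Y\le r}\|\bm X-\bm Y\| .
\end{equation}

\subsection{Projection onto the standard simplex}

The \emph{separation} of $\bm v\in\R^m$ at $\beta$ is $\sep_\beta(\bm v):=\min_{\alpha\ne\beta}(v_\beta-v_\alpha)$.

\begin{fact}\label{fact:round}
(a) For $\bm v\in\R^m$, one has $\Proj(\bm v)=\bm e_\beta$ if and only if $\sep_\beta(\bm v)\ge1$.

(b) Let $\bm v,\bm w\in\R^{nm}$, and suppose that $\sep_\beta(\bm v_i)\ge\gamma>0$ for every block $i$. If $\mu\ge2/\gamma$, then at most $8\|\bm w-\bm v\|^2/\gamma^2$ blocks of $\Proj(\mu\bm w)$ differ from $\bm e_\beta$.
\end{fact}

\begin{proof}
The projection equals $\bm e_\beta$ exactly when $\langle\bm v-\bm e_\beta,\bm e_\alpha-\bm e_\beta\rangle\le0$ for every other vertex $\bm e_\alpha$. This is (a). If $\Proj(\mu\bm w_i)\ne\bm e_\beta$, then $\sep_\beta(\bm w_i)<\gamma/2$. Since $\sep_\beta$ is $\sqrt2$-Lipschitz, this forces $\|\bm w_i-\bm v_i\|^2>\gamma^2/8$. Summing over these blocks gives (b).
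\end{proof}

\subsection{Properties of the likelihood ratios}

Define the squared Hellinger distance
\[
 \Hel_l^2:=\frac12\sum_y\Big(\sqrt{P_0(y)}-\sqrt{P_l(y)}\Big)^2=1-\sum_y\sqrt{P_0(y)P_l(y)} .
\]

\begin{lem}\label{lem:LR}
Under Assumption~\ref{as:1}, for every $l$,
\[
 \max_y\Big|\log\frac{P_0(y)}{P_l(y)}\Big|\le\sqrt{\frac{2\KL_l}{a}}
 \qquad\text{and}\qquad
 \KL_l\le4\Hel_l^2\Big(1+\frac{\Hel_l^2}{2a}\Big).
\]
\end{lem}

\begin{proof}
See Appendix~\ref{app:LR}.
\end{proof}

\subsection{Block random matrices}\label{sec:block}

\begin{lem}\label{lem:norm}
Let $\bm X$ be a symmetric $nm\times nm$ random matrix with zero diagonal blocks. Suppose that the blocks $\bm X_{i,j}$, $i>j$, are independent, have norm at most $b$, and are each nonzero with probability at most $p$. Let $k$ be the least positive integer with $k^k\ge n$. If $d=np\ge k$, then
\[
 \Prob\big\{\|\bm X-\E\bm X\|>8b\sqrt{dk}\big\}\le2m\,2^{-k}.
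\]
In particular, if $d\ge\log n$, then $\|\bm X-\E\bm X\|=o(b\sqrt{d\log n})$ with high probability.
\end{lem}

\begin{proof}
See Appendix~\ref{app:norm}.
\end{proof}

The proof uses the moment method of Wigner and of F\"uredi and Koml\'os \cite{Wig,FK}; see \cite{Kho} for the role of trees in the sparse case. Walks on trees are easy to count. The remaining walks are the hard part of a sharp bound, but they are smaller by a factor $n$, an effect also exploited in \cite{BS}. We count them carelessly, at a cost of $\sqrt k$ in the norm. This is affordable because $k=o(\log n)$.

\section{Iterative stage}

Relabel the coordinates of block $i$ by $\alpha\mapsto\alpha-x_i$. This commutes with every step of Algorithm~\ref{alg:PP}, so we may assume that all $x_i=0$. Then $y_{i,j}=\eta_{i,j}$, and the shifts of the truth are the vectors $\bm x^\beta$ whose blocks all equal $\bm e_\beta$. Define the signal strength
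\[
 s:=d\,\KL_{\min}\ \text{ for Theorem~\ref{thm:main}},\qquad s:=d\,\pi_0\ \text{ for Theorem~\ref{thm:rcm}} .
\]

\subsection{Error contraction}

The randomness of the data enters only through the following two properties, which are verified in Sections~\ref{sec:analysis} and~\ref{sec:rcm}.

\begin{lem}\label{lem:event}
Under the conditions of Theorem~\ref{thm:rcm} or Theorem~\ref{thm:main}, there are constants $0<\zeta\le1\le\Lambda$ and a sequence $\delta=\delta_n\in(0,1]$ tending to zero such that, with high probability:
\begin{enumerate}
\item[(P1)] $\bm G=\bm S+\bm W$, where $\|\bm W\|\le\delta s$ and $\bm S=p\,\bm J_n\otimes\bm K+\bm R\otimes\bm J_m$. Here $\operatorname{rank}\bm R\le1$, $\operatorname{rank}\bm K\le m-1$, $\|\bm K\|\le\Lambda s/d$, and $\sep_\beta(\bm K\bm e_\beta)=s/d$ for all $\beta$.
\item[(P2)] For all $\beta$, every block of $\bm G\bm x^\beta$ has separation at least $\zeta s$ at $\beta$.
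\end{enumerate}
\end{lem}

In words, the data matrix is close to a signal of rank at most $m$, and the truth is a fixed point with room to spare. Contraction follows at once.

\begin{theorem}\label{thm:contract}
Suppose that (P1) and (P2) hold and that $\mu\ge2/(\zeta s)$. Then for every $\bm z\in\Delta^n$, with $r:=\mcr(\bm z,\bm x)$,
\[
 \mcr\big(\Proj(\mu\bm G\bm z),\bm x\big)\le\frac{32}{\zeta^2}\,(\Lambda^2r+\delta^2)\,r .
\]
\end{theorem}

\begin{proof}
Choose $\beta$ so that $\bm h:=\bm z-\bm x^\beta$ has $nr$ nonzero blocks. Each block has norm at most $\sqrt2$ and entries summing to zero. The latter gives $(\bm R\otimes\bm J_m)\bm h=\bm0$, so
\[
 \|\bm G\bm h\|\le p\sqrt n\,\Big\|\bm K\sum\nolimits_j\bm h_j\Big\|+\|\bm W\|\,\|\bm h\|
 \le s\sqrt{2nr}\,\big(\Lambda\sqrt r+\delta\big).
\]
Apply Fact~\ref{fact:round}(b) with $\bm v=\bm G\bm x^\beta$, $\bm w=\bm G\bm z$ and $\gamma=\zeta s$.
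\end{proof}

\subsection{Analysis}\label{sec:analysis}

We prove Lemma~\ref{lem:event} under the conditions of Theorem~\ref{thm:main}. Write $4.01=4(1+\varepsilon)^2$, so that $s\ge4(1+\varepsilon)^2\log n$. Take $c_1\ge(1+\varepsilon)/(2a\varepsilon)$. Since $a\le1/2$, we have $c_1\ge1$.

\medskip\noindent(1) \textbf{Low-rank structure.}
The function defining $\Ldeb$ is $g(y)=\frac1m\sum_l\log\frac{P_0(y)}{P_l(y)}$. For $\eta\sim P_0$ it satisfies $\E g(\eta-l)=\E g(\eta)-\KL_l$. Hence $\E\Ldeb=p(\bm J_n-\bm I_n)\otimes\bm K$, where
\[
 K_{\alpha,\beta}=\frac1m\sum_l\KL_l-\KL_{\alpha-\beta}.
\]
The rows of $\bm K$ sum to zero, its entries are at most $\KL_{\max}$ in absolute value, and $\sep_\beta(\bm K\bm e_\beta)=\KL_{\min}$. So $\bm K$ is as required, with $\Lambda=m\kappa$.

By Lemma~\ref{lem:LR}, the blocks of $\Ldeb$ have norm at most $b=m\sqrt{2\KL_{\max}/a}$, and $b\sqrt d=O(\sqrt s)$ by Assumption~\ref{as:2}. Lemma~\ref{lem:norm} now gives, with high probability,
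\[
 \|\Ldeb-p\bm J_n\otimes\bm K\|\le\|\Ldeb-\E\Ldeb\|+p\|\bm K\|\le o\big(\sqrt{s\log n}\big)+\Lambda s/n=o(s).
\]
In case (i) this is (P1) with $\bm R=\bm0$. In case (ii), let $\bm R$ be $\bar\ell$ times a best rank-one approximation of $\bm A$. By \eqref{eq:bias}, $\bm W$ gains a term of norm $m|\bar\ell|\sigma_2(\bm A)\le m\log(1/a)\,\sigma_2(\bm A)=o(s)$.

\medskip\noindent(2) \textbf{Separation at the truth.}
In both cases, entry $\beta$ minus entry $\beta+l$ of the $i$th block of $\bm G\bm x^\beta$ equals
\[
 Z_{i,l}:=\sum_{j\ne i}A_{i,j}\log\frac{P_0(\eta_{i,j})}{P_l(\eta_{i,j})},
\]
whatever the value of $\beta$. The summands are independent, so $\E e^{-Z_{i,l}/2}=(1-p\Hel_l^2)^{n-1}$. For $l\ne0$, Lemma~\ref{lem:LR} implies
\begin{equation}\label{eq:H}
 d\,\Hel_l^2\ge as/4\qquad\text{and}\qquad d\,\Hel_l^2\ge(1+\varepsilon)\log n .
\end{equation}
The first bound holds because $\KL_l\le(4+2/a)\Hel_l^2\le4\Hel_l^2/a$. If the second failed, then $\Hel_l^2<(1+\varepsilon)/c_1\le2a\varepsilon$. This would give $s\le d\,\KL_l<4(1+\varepsilon)^2\log n$, a contradiction.

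Put $\theta=\varepsilon/(2+2\varepsilon)$ and $\zeta=a\theta/2$, so that $\zeta s/2\le\theta d\,\Hel_l^2$. By Markov's inequality and \eqref{eq:H},
\[
 \Prob\{Z_{i,l}\le\zeta s\}\le e^{\zeta s/2}(1-p\Hel_l^2)^{n-1}\le3\exp\{-(1-\theta)d\,\Hel_l^2\}\le3n^{-1-\varepsilon/2}.
\]
A union bound over the $n(m-1)$ pairs $(i,l)$ proves (P2). \qed

\subsection{Choice of the scaling factor}

The matrix $\bm R\otimes\bm J_m$ has rank at most one. By (P1) and \eqref{eq:EY}, $\sigma_2(\bm G)\le d\|\bm K\|+\delta s\le2\Lambda s$. Thus for $c_2\ge4\Lambda/\zeta$, condition \eqref{eq:mu} implies
\begin{equation}\label{eq:mu2}
 \mu_0\ge2n/s\qquad\text{and}\qquad\mu_t\ge2/(\zeta s)\quad\text{for all }t\ge0 .
\end{equation}

\subsection{The random corruption model}\label{sec:rcm}

We now prove Lemma~\ref{lem:event} under the conditions of Theorem~\ref{thm:rcm}. This is not needed for Theorem~\ref{thm:main}. We argue directly because Assumption~\ref{as:1} fails as $\pi_0\to1$.

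Take $\bm K=\pi_0(\bm I_m-\bm J_m/m)$, $\bm R=(p/m)\bm J_n$ and $\Lambda=1$. Then $\E\Lrcm=\bm S-p\bm I_n\otimes(\bm K+\bm J_m/m)$. Lemma~\ref{lem:norm} with $b=1$ gives $\|\bm W\|\le o(\sqrt{d\log n})+1$. Since $s\ge2\sqrt{d\log n/m}$, this is (P1).

For (P2), the relevant difference is $Z_{i,l}=\sum_{j\ne i}A_{i,j}\xi_{i,j}$, where $\xi_{i,j}=\mathbb I\{\eta_{i,j}=0\}-\mathbb I\{\eta_{i,j}=l\}$. With $\lambda=\log(1+m\pi_0/2)$,
\[
 1-\E e^{-\lambda\xi_{i,j}}=(1-e^{-\lambda})\Big(\pi_0-\frac{1-\pi_0}{m}(e^\lambda-1)\Big)\ge\frac{m\pi_0^2}{4+2m\pi_0}=:u .
\]
The quantity $u$ increases with $\pi_0$. Evaluating it at the smallest allowed $\pi_0$ gives $du\ge1.005\log n$ when $c_1$ is large. For $\zeta=0.001/(m+2)$ we also have $\lambda\zeta s\le\zeta dm\pi_0^2/2\le0.001\,du$. Therefore
\[
 \Prob\{Z_{i,l}\le\zeta s\}\le e^{\lambda\zeta s}(1-pu)^{n-1}\le3n^{-1.003},
\]
and a union bound finishes the proof. \qed

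\section{Spectral initialization}

A second use of the rounding inequality shows that the first iterate is nearly correct.

\begin{theorem}\label{thm:init}
Suppose that (P1) holds and that $\mu_0\ge2n/s$. Averaging over the random column, $\E\,\mcr(\bm z^{(0)},\bm x)\le64\,\delta^2$.
\end{theorem}

\begin{proof}
Since $\operatorname{rank}\bm S\le m$, \eqref{eq:EY} gives $\|\hat{\bm G}-\bm G\|\le\|\bm W\|$. So $\hat{\bm G}-\bm S$ has norm at most $2\delta s$ and rank at most $2m$, whence $\|\hat{\bm G}-\bm S\|_{\mathrm F}^2\le8m\delta^2s^2$. Let $\bm v$ be the column of $\bm S$ with the same index $(j,\beta)$ as $\hat{\bm z}$. Averaging over the $nm$ columns,
\[
 \E\|\hat{\bm z}-\bm v\|^2\le8\delta^2s^2/n .
\]
The $i$th block of $\bm v$ is $p\bm K\bm e_\beta+R_{i,j}\bm1$, which has separation $s/n$ at $\beta$. Apply Fact~\ref{fact:round}(b) with $\bm w=\hat{\bm z}$ and $\gamma=s/n$.
\end{proof}

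\begin{proof}[Proof of Theorems~\ref{thm:rcm} and~\ref{thm:main}]
Condition on data satisfying (P1) and (P2), so that \eqref{eq:mu2} holds. By Theorem~\ref{thm:init} and Markov's inequality, $\mcr(\bm z^{(0)},\bm x)\le\delta$ with probability at least $1-64\delta$. For large $n$ we have $\delta\le\nu$ and $32(\Lambda^2\delta+\delta^2)/\zeta^2\le\rho$. Theorem~\ref{thm:contract} and induction then give $\mcr(\bm z^{(t)},\bm x)\le\delta\rho^t\le\nu\rho^t$ for all $t\ge0$.
\end{proof}

\begin{remark}
The same inequality handles the cruder starting points allowed in \cite{CC}. Let $\bm z\in\Delta^n$ differ from $\bm x^\beta$ in a fraction $r\le0.49\,\KL_{\min}/\KL_{\max}$ of its blocks. Every block of $\bm S\bm z$ has separation at least $d\{(1-r)\KL_{\min}-r\KL_{\max}\}\ge0.02s$ at $\beta$. Also $\|\bm G\bm z-\bm S\bm z\|^2\le n\delta^2s^2$. By Fact~\ref{fact:round}(b), one step with $\mu\ge100/s$ reduces the error to $O(\delta^2)$, after which Theorem~\ref{thm:contract} applies. For $\Lrcm$ the same argument works for $r\le0.49$.
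\end{remark}

\section{Discussion}

The sharp constant comes entirely from a scalar Chernoff bound at the truth. The rest of the proof needs only a noise matrix of smaller order than the signal. The same division of labor may shorten other proofs of exact recovery, where a signal of order $\log n$ leaves similar room.

The weak norm bound has a price. Our contraction factor and failure probability both tend to zero, but slowly; we do not recover the factor $O(1/\log n)$ noted in the remarks of \cite{CC}. We have also not revisited the minimax lower bound of that paper, its removal of Assumption~\ref{as:1}, or its results for growing $m$. Finally, if $\bm L$ itself is used for initialization, we do not determine what happens when $\sigma_2(\bm A)$ and $np\,\KL_{\min}$ have the same order. Remark~\ref{rem:raw} avoids that question in practice.

\appendix

\section{Proof of Lemma~\ref{lem:LR}}\label{app:LR}

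Because $P_0$ is symmetric, the map $y\mapsto l-y$ exchanges $P_0$ and $P_l$. Hence
\begin{equation}\label{eq:jeff}
 2\KL_l=\sum_y\big(P_0(y)-P_l(y)\big)\log\frac{P_0(y)}{P_l(y)} .
\end{equation}
For $u,v\ge a$, the inequality $|\sinh t|\ge|t|$ at $t=\frac12\log(u/v)$ reads $|u-v|\ge\sqrt{uv}\,|\log(u/v)|$. Writing $w=(\sqrt u-\sqrt v)^2$, we obtain
\[
 a\log^2\frac uv\le(u-v)\log\frac uv\le\frac{(u-v)^2}{\sqrt{uv}}=4w+\frac{w^2}{\sqrt{uv}}\le4w+\frac{w^2}{a}.
\]
Apply this to each term of \eqref{eq:jeff}. The lower bound gives the first claim. The values of $w$ sum to $2\Hel_l^2$, so the upper bound gives $2\KL_l\le8\Hel_l^2+4\Hel_l^4/a$, which is the second.

\section{Proof of Lemma~\ref{lem:norm}}\label{app:norm}

Put $\bm Y=\bm X-\E\bm X$. Its blocks satisfy $\|\bm Y_{i,j}\|\le2b$ and $\E\|\bm Y_{i,j}\|\le2pb$, so $\E\|\bm Y_{i,j}\|^q\le p(2b)^q$ for all $q\ge1$. Expand
\[
 \E\operatorname{tr}\bm Y^{2k}=\sum_{i_1,\dots,i_{2k}}\E\operatorname{tr}\big(\bm Y_{i_1,i_2}\bm Y_{i_2,i_3}\cdots\bm Y_{i_{2k},i_1}\big)
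\]
as a sum over closed walks in the complete graph on $n$ vertices. A walk that uses some undirected edge exactly once contributes zero. Any other walk has $e\le k$ distinct edges and $v\le e+1$ distinct vertices, and contributes at most $m(2b)^{2k}p^e$. We sum the weights $p^e$ in two cases.

\begin{itemize}
\item \emph{The edges form a tree.} Root the tree at $i_1$, which has $n$ possible values. Exactly $k$ steps move away from the root, and there are at most $4^k$ ways to choose which. A step toward the root is forced: it goes to the vertex from which the current one was first entered. A step away goes either to a new vertex ($n$ choices at most, each carrying the factor $p$ of the new edge) or to an old one ($k$ choices at most). The total weight is at most $n\,4^k(d+k)^k\le n(8d)^k$.

\item \emph{The edges contain a cycle.} Now $v\le e\le k$, so $p^e\le p^v$. Choose the $v$ positions in $(i_1,\dots,i_{2k})$ at which a vertex first appears. Each of these positions has at most $n$ possible values, and each other position has at most $k$. Since $d\ge k$, the total weight is at most
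\[
 \sum_{v\le k}\binom{2k}{v}d^vk^{2k-v}\le(4dk)^k .
\]
\end{itemize}

As $n\le k^k$, each total is at most $(8dk)^k$. Thus $\E\|\bm Y\|^{2k}\le\E\operatorname{tr}\bm Y^{2k}\le2m(32b^2dk)^k$, and Markov's inequality gives the tail bound. The last claim follows because $k\to\infty$ and $k=O(\log n/\log\log n)$.

\section{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

Let $\bm T$ shift every block cyclically by one position. Let $\bm Q=\bm I_n\otimes(\bm I_m-\bm J_m/m)$, the projection that subtracts the mean of each block. The blocks of $\bm G$ are circulant, so $\bm G$ commutes with $\bm T$ and $\bm Q$. In particular, $\bm G$ is the orthogonal direct sum of $\bm Q\bm G$ and $(\bm I-\bm Q)\bm G$.

\medskip
(a) First, $\sigma_1(\bm Q\bm G)=\sigma_2(\bm Q\bm G)$. Otherwise the leading real eigenvector $\bm u$ of $\bm Q\bm G$ would lie in the range of $\bm Q$ and satisfy $\bm T\bm u=\pm\bm u$. As $\bm T^m=\bm I$ and $m$ is odd, the sign is $+$. Then $\bm Q\bm u=\bm0$, a contradiction. It follows that $\|\bm Q\bm G\|\le\sigma_2(\bm G)$. Since $\hat{\bm G}$ is $\bm G$ times an orthogonal projection of rank $m$, we get $\|\bm Q\hat{\bm G}\|_{\mathrm F}^2\le m\sigma_2(\bm G)^2$.

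By Fact~\ref{fact:round}(a), the $i$th block of $\bm z^{(0)}$ can be a vertex of $\Delta$ only if $\|(\bm Q\hat{\bm z})_i\|^2\ge1/(2\mu_0^2)$. Hence $n\,(1-\mcr(\bm z^{(0)},\bm x))\le2\mu_0^2\|\bm Q\hat{\bm z}\|^2$. Averaging over the $nm$ columns proves (a).

\medskip
(b) Here $\kappa=1$, $\pi_0\to0$ and $s=5\log n$, so the stated conditions hold. The two summands of $\bm L$ are $\Ldeb$ and $\bar\ell\,\bm A\otimes\bm J_m$. By Lemma~\ref{lem:event}, the first has norm at most $2\Lambda s$ with high probability. The singular values of the second include $m|\bar\ell|\sigma_j(\bm A)$ for every $j$, and $m|\bar\ell|\ge m\log m>1$ by Jensen's inequality.

Suppose that $\sigma_m(\bm A)>2\Lambda s$. Then the $m$ leading singular vectors of $\bm L$ are constant on each block, and so is $\hat{\bm z}$. Thus every entry of $\bm z^{(0)}$ equals $1/m$. This vector is a fixed point of the loop for finite $\mu_t$, and its misclassification rate is $1$.

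It remains to bound $\sigma_m(\bm A)$ when $p=1/2$. The matrix $\bm E=\bm A-\bm J_n/2$ has entries $\pm1/2$, and $\|\bm E\|=o(n)$ with high probability by Lemma~\ref{lem:norm}. From
\[
 n^2/4=\|\bm E\|_{\mathrm F}^2\le m\|\bm E\|^2+n\,\sigma_{m+1}(\bm E)^2
\]
and \eqref{eq:EY}, we get $\sigma_m(\bm A)\ge\sigma_{m+1}(\bm E)\ge(1/2-o(1))\sqrt n$. This exceeds $2\Lambda s$ for large $n$.

\end{document}
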